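\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hyp}{{\mathbb H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of the horocyclic P\'al inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"or\"oczky, Freyer and Sagmeister proved that the regular horocyclic triangle is the unique
minimizer of the area among the h-convex bodies of a given minimal Lassak width in $\hyp^2$.
We give a short, self-contained proof. The area of a disk with three horocyclic caps is computed
in the half-plane model as an elementary function of one angle, and a single differentiation shows
that this function decreases. The same derivative yields stability of linear order with an explicit
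constant. We also include a brief proof that the volume has no positive lower bound if
h-convexity is replaced by convexity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, a convex body is a compact convex set that has interior points. In the Euclidean plane,
its minimal width is the width of the narrowest strip covering it, and the \emph{isominwidth} problem
is to find the least area compatible with a prescribed minimal width. P\'al \cite{Pal21} showed in 1921
that the regular triangle gives the answer. The same holds on the sphere $S^2$ for widths up to
$\frac\pi2$ by Bezdek, Blekherman \cite{BeB}, and larger widths were settled by Freyer, Sagmeister \cite{FrS}.

In the hyperbolic space $\hyp^n$, we write $d$ for the distance and $V$ for the volume. Following
Lassak \cite{Las}, the \emph{minimal Lassak width} of a convex body $K\subset\hyp^n$ is
$$
w(K)=\min_H\max_{x\in K}d(x,H),
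$$
where $H$ runs over the supporting hyperplanes of $K$. The isominwidth problem for this width
was studied by B\"or\"oczky, Freyer, Sagmeister \cite{BFS}, who found that convexity alone is not enough.

\begin{theorem}[\cite{BFS}]
\label{thm:nopal}
If $n\geq2$ and $w>0$, then there are convex bodies $K\subset\hyp^n$ with $w(K)\geq w$ and
arbitrarily small volume.
\end{theorem}

Their main result concerns a stronger notion of convexity, due to Santal\'o \cite{San68}.
A compact set $K\subset\hyp^2$ with interior points is an \emph{h-convex body} if, together with any two
of its points, it contains both horocyclic arcs joining them. Let $q_1,q_2,q_3$ be the vertices of a
regular triangle, and let $\Xi_j$ be the horoball that contains $q_j$ and has the other two vertices on its
boundary. The h-convex body $\Xi_1\cap\Xi_2\cap\Xi_3$ is called a \emph{regular horocyclic triangle}.
Up to congruence, exactly one of these has minimal Lassak width $w$
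(see Section~\ref{sec:triangle}), and we denote it by $T_w$.

\begin{theorem}[\cite{BFS}]
\label{thm:main}
Let $w>0$. Every h-convex body $K\subset\hyp^2$ with $w(K)\geq w$ satisfies
$$
V(K)\geq V(T_w),
$$
and equality holds exactly when $K$ is congruent to $T_w$.
\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{thm:main}. Like the earlier proofs,
it starts from the classical observation that $K$ contains its incircle with three congruent caps attached
(see Yaglom, Boltyanskii \cite{YaB} for $\R^2$, and \cite{BFS} for $\hyp^2$). The difficulty is to
compare the area of this cap domain with $V(T_w)$. In \cite{BFS}, the caps are moved into symmetric position,
a horocyclic hexagon is inscribed, and its area is shown to be monotone by a long analysis of nearby
horocycles. Fodor, Robock, Sagmeister \cite{FRS} proved the analogous theorem for ball convex bodies, and
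pointed out that their argument also works in the horocyclic limit, where it simplifies the one in \cite{BFS}.
They still pass to a hexagon, and compare the regions gained and lost between its sides and those of the triangle.

Here no hexagon and no comparison of regions is needed. If each cap is seen from the incenter under the angle
$2\theta$, then the cap domain has area
$$
F(\theta)=6\left((e^w-1)\tan\frac\gamma2+\gamma-\theta\right)+(2\pi-6\theta)(\cosh\varrho-1),
\qquad \sin\frac\gamma2=e^{-w/2}\sin\frac\theta2,
$$
where $\varrho=\varrho(\theta)$ is the inradius. Three caps fit only if $\theta\leq\frac\pi3$, we have
$F(\frac\pi3)=V(T_w)$, and $F'<0$ is checked in a few lines. In $\R^2$, the monotonicity of the area of cap
domains is used in the same way by Lucardesi, Zucco \cite{LuZ} and Bogosel \cite{Bog}. What we add is the
parametrization that makes the hyperbolic computation equally short.

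Since $F'(\frac\pi3)\neq0$, the proof also gives stability in the Hausdorff metric $\delta$.

\begin{theorem}
\label{thm:stab}
For every $w>0$ there is an explicit $c>0$ with the following property. If $\varepsilon\in[0,1]$ and
$K\subset\hyp^2$ is an h-convex body with $w(K)\geq w$ and $V(K)\leq(1+\varepsilon)V(T_w)$, then
$\delta(K,T)\leq c\,\varepsilon$ for some congruent copy $T$ of $T_w$.
\end{theorem}

This estimate appears in \cite{BFS} with $\sqrt\varepsilon$ in place of $\varepsilon$. The linear order, which is
optimal, is due to Fodor, Sagmeister \cite{FoS}, who obtain it for small $\varepsilon$ as the limit case of their
argument for ball convex bodies.

Section~\ref{sec:tools} contains the area formula and the facts on inscribed disks that we need.
Theorem~\ref{thm:nopal} is proved in Section~\ref{sec:nopal}. The width of the regular horocyclic triangle is
determined in Section~\ref{sec:triangle}, Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
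Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. The proof of Theorem~\ref{thm:main} does not depend on
Sections~\ref{sec:nopal} and \ref{sec:stab}, and no result of the papers discussed above is used anywhere.

\section{Tools from the hyperbolic plane}
\label{sec:tools}

We use only the standard models and trigonometry of the hyperbolic space, as presented in Ratcliffe \cite{Rat19}.
The closed disk of center $p$ and radius $\varrho$ is denoted by $B(p,\varrho)$. Its area is $2\pi(\cosh\varrho-1)$.

\subsection{Horoballs in polar coordinates}

Fix $p\in\hyp^2$, and write $(t,\varphi)$ for the point at distance $t$ from $p$ in the direction
$\varphi\in\R/2\pi\mathbb Z$. The angle between two directions is denoted by $|\varphi-v|\in[0,\pi]$.
For a direction $v$ and $\varrho\in\R$, let
$$
\beta_v(t,\varphi)=\cosh t+\sinh t\cos(\varphi-v)\leq e^t
\qquad\text{and}\qquad
\Xi(v,\varrho)=\{x\colon\beta_v(x)\leq e^\varrho\}.
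$$
If $p$ is the center of the Poincar\'e disk and $\mathbf v$ is the unit vector of direction $v$, then
$\beta_v(x)=\|x+\mathbf v\|^2/(1-\|x\|^2)$, so $\ln\beta_v$ is the Busemann function of the ideal point $-\mathbf v$.
In other words, $\Xi(v,\varrho)$ is a horoball, and
\begin{equation}
\label{eq:busemann}
\ln\beta_v(x)-\varrho\ \text{ is the signed distance of $x$ from $\partial\Xi(v,\varrho)$, positive outside.}
\end{equation}

If $\varrho>0$, then $\Xi(v,\varrho)$ contains $B(p,\varrho)$ and touches it at $(\varrho,v)$. In the model it is a
Euclidean disk with $p$ in its interior. Hence its boundary is the polar graph $t=f_\varrho(|\varphi-v|)$, where
$f_\varrho\colon[0,\pi)\to[\varrho,\infty)$ is the increasing bijection determined by
\begin{equation}
\label{eq:f}
\cosh f_\varrho(\theta)+\sinh f_\varrho(\theta)\cos\theta=e^\varrho.
\end{equation}
For $R=f_\varrho(\theta)$, the left side is $e^R\cos^2\frac\theta2+e^{-R}\sin^2\frac\theta2$. Multiplying by $e^R$,
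we see that for $R,\varrho>0$,
\begin{equation}
\label{eq:R}
R=f_\varrho(\theta)\quad\text{if and only if}\quad e^{2R}=1+\frac{e^{R+\varrho}-1}{\cos^2\frac\theta2}.
\end{equation}

\subsection{The area of a sector of a horoball}

For $\varrho>0$ and $\theta\in[0,\pi)$, consider the sector
$$
\Delta(\varrho,\theta)=\{(t,\varphi)\colon 0\leq\varphi\leq\theta,\ 0\leq t\leq f_\varrho(\varphi)\}
$$
of $\Xi(0,\varrho)$.

\begin{lemma}
\label{lem:sector}
Let $\theta\in(0,\pi)$ and $R=f_\varrho(\theta)$, and let $\gamma$ be the angle at $u=(R,\theta)$ between the segment
$[u,p]$ and the inner normal of $\Xi(0,\varrho)$. Then $0<\gamma<\theta$,
\begin{equation}
\label{eq:halfangle}
\sin^2\frac\theta2=e^{R+\varrho}\sin^2\frac\gamma2,\qquad
\cos^2\frac\theta2=e^{\varrho-R}\cos^2\frac\gamma2,
\end{equation}
and
\begin{equation}
\label{eq:sector}
V(\Delta(\varrho,\theta))=s+\gamma-\theta\qquad\text{for }s=(e^{R+\varrho}-1)\tan\frac\gamma2.
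\end{equation}
\end{lemma}

\begin{proof}
We use the half-plane model with Cartesian coordinates $(\xi,\eta)$, placed so that the horoball is $\{\eta\geq1\}$,
$p=(0,e^\varrho)$, and $u=(s,1)$ for some $s>0$. The direction $0$ at $p$ points straight down.
The line through $p$ and $u$ is a semicircle $\tau\mapsto(\xi_0+M\cos\tau,\,M\sin\tau)$, whose tangent at the parameter
$\tau$ makes the angle $\tau$ with the upward vertical. Thus $u$ and $p$ have the parameters $\gamma$ and $\theta$, and
$\gamma<\theta$. Comparing the heights of the two points and integrating the line element $d\tau/\sin\tau$, we get
$$
M=\frac1{\sin\gamma},\qquad e^\varrho=\frac{\sin\theta}{\sin\gamma},\qquad
e^R=\frac{\tan\frac\theta2}{\tan\frac\gamma2}.
$$
The product and the quotient of the last two equations are \eqref{eq:halfangle}. It follows that
$$
s=M(\cos\gamma-\cos\theta)=\frac{\sin^2\frac\theta2-\sin^2\frac\gamma2}{\sin\frac\gamma2\cos\frac\gamma2}
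=(e^{R+\varrho}-1)\tan\frac\gamma2.
$$
The sector is the region over $0\leq\xi\leq s$ between $\eta=1$ and the semicircle. Along the semicircle
$d\xi=-\eta\,d\tau$, so the area is $\int_0^s(1-\frac1\eta)\,d\xi=s-(\theta-\gamma)$.
\end{proof}

\subsection{Disks inscribed in an h-convex body}

An h-convex body is convex. Indeed, take the two horocyclic arcs joining $x$ and $y$. Each inner point of $[x,y]$
lies on a horocyclic arc that is concentric with the first of them and has both endpoints on the second.

\begin{lemma}
\label{lem:contact}
Let $K$ be an h-convex body containing $B(p,\varrho)$, $\varrho>0$. Call $v$ a \emph{contact direction} if
$(\varrho,v)\in\partial K$.
\begin{description}
\item[(a)] If $v$ is a contact direction, then $K\subset\Xi(v,\varrho)$.
\item[(b)] If $v$ is a contact direction, then $\beta_{v+\pi}(x)\geq e^{w(K)-\varrho}$ for some $x\in K$.
\item[(c)] If $B(p,\varrho)$ is a largest disk in $K$, then no open half-circle contains all contact directions.
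\end{description}
\end{lemma}

\begin{proof}
For (a) and (b), let $\ell$ be a supporting line of $K$ at $z=(\varrho,v)$. It is the tangent of $B(p,\varrho)$ at $z$.

For (a), put $z$ at the center of the Poincar\'e disk, with $\ell$ horizontal and $K$ above it. The horocycles through $z$
are Euclidean circles of diameter $1$. Therefore the two horocyclic arcs from $z$ to a point
$x=\|x\|(\cos\omega,\sin\omega)$ of $K$ start in the directions $\omega\pm\arcsin\|x\|$. Neither of them points below
$\ell$, so $\|x\|\leq\sin\omega$. This inequality describes $\Xi(v,\varrho)$.

For (b), note that the horoball $\Xi(v+\pi,-\varrho)$ touches $\ell$ at $z$ from the side opposite to $K$.
By \eqref{eq:busemann}, every $x\in K$ satisfies
$$
d(x,\ell)\leq d\bigl(x,\Xi(v+\pi,-\varrho)\bigr)=\ln\beta_{v+\pi}(x)+\varrho,
$$
and we take $x$ farthest from $\ell$.

For (c), suppose that all contact directions make an acute angle with $\varphi_0$, and move $p$ slightly in the direction
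$\varphi_0+\pi$. By the law of cosines, this increases its distance from each $(t,\varphi)\in\partial K$ with
$|\varphi-\varphi_0|\leq\frac\pi2$. The points of $\partial K$ with $|\varphi-\varphi_0|\geq\frac\pi2$ form a compact set
disjoint from $B(p,\varrho)$, so they stay at distance more than $\varrho$. Hence $K$ contains a larger disk, a contradiction.
\end{proof}

\section{Convex bodies of large width and small volume}
\label{sec:nopal}

As in \cite{BFS}, the example is a long and thin body. The estimates are quickest in the Klein model, where convexity is
Euclidean, the volume element is $(1-\|x\|^2)^{-(n+1)/2}dx$, and the distance from the hyperplane
$H=\{y\colon\langle y,\nu\rangle=\lambda\}$, $\|\nu\|=1$, is given by
$$
\sinh d(x,H)=\frac{|\lambda-\langle x,\nu\rangle|}{\sqrt{(1-\lambda^2)(1-\|x\|^2)}}.
$$

\begin{proof}[Proof of Theorem~\ref{thm:nopal}]
For $0<a\leq\frac12\leq b<1$, let $K$ be the convex hull of the points $(\pm b,0,\ldots,0)$ and the Euclidean
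$(n-1)$-ball $\{x\colon x_1=0,\ \|x\|\leq a\}$. Since $K$ contains the Euclidean ball of radius $\frac a2$ about the origin,
each supporting hyperplane can be written as above with $\lambda\geq\frac a2$. One of the two apexes has
$\langle x,\nu\rangle\leq0$, and hence
$$
\sinh w(K)\geq\frac{a}{2\sqrt{1-b^2}}.
$$
A section of $K$ with $|x_1|=1-\tau$ has Euclidean radius at most $a\tau$, and $1-\|x\|^2\geq\frac\tau2$ on it. Therefore
$$
V(K)\leq C_na^{n-1}\int_0^1\tau^{(n-3)/2}\,d\tau,
$$
where $C_n$ depends only on $n$, and the integral is finite for $n\geq2$. We first choose $a$ small, and then $b$ close to $1$.
\end{proof}

\section{The regular horocyclic triangle and its width}
\label{sec:triangle}

Let $T=\Xi_1\cap\Xi_2\cap\Xi_3$ be a regular horocyclic triangle with center $p$ and vertices $q_j=(R_0,v_j+\pi)$,
where the directions $v_1,v_2,v_3$ are equally spaced. Define $r>0$ by $e^r=\cosh R_0+\frac12\sinh R_0$, that is,
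$f_r(\frac\pi3)=R_0$. Then $\Xi_j=\Xi(v_j,r)$, so $T$ is made of six copies of $\Delta(r,\frac\pi3)$, and
$B(p,r)\subset T\subset B(p,R_0)$. We call $h=r+R_0$ the \emph{height} of $T$. By \eqref{eq:R},
\begin{equation}
\label{eq:R0}
e^{2R_0}=\frac{4e^h-1}3.
\end{equation}
For every $h>0$, the right side lies strictly between $e^h$ and $e^{2h}$. Thus each $h>0$ is the height of exactly one
regular horocyclic triangle up to congruence, and $0<r<\frac h2$.

\begin{lemma}
\label{lem:width}
The minimal Lassak width of $T$ equals its height $h$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:contact}~(b) and $T\subset B(p,R_0)$ give $w(T)\leq h$. Conversely, let $\ell$ be a supporting line of $T$.
Since $\beta_{v_j}(q_j)=e^{-R_0}$, \eqref{eq:busemann} shows that $B(q_j,h)\subset\Xi_j$. So $q_j$ has distance at least $h$
from $\partial\Xi_j$ and from all of its tangent lines. This settles the case when $\ell$ is tangent to a side of $T$.

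Otherwise, $\ell$ passes through a vertex, say $q_1$. For $j=2,3$, let $n_j$ be the inner normal of $\Xi_j$ at $q_1$, and let
$g_j$ be the direction from $q_1$ to $q_j$. All four directions make acute angles with $[q_1,p]$; for $n_j$, this is the
inequality $\gamma<\theta$ of Lemma~\ref{lem:sector}. The inner normal $n$ of $\ell$ lies between $n_2$ and $n_3$, and hence
between two consecutive members of the list $n_2,g_2,g_3,n_3$.

If $n$ lies between $g_2$ and $g_3$, then the half-line from $q_1$ in the direction $n$ meets the side $T\cap\partial\Xi_1$.
The common point has distance at least $h$ from $q_1$, and thus from $\ell$.
If $n$ lies between $n_j$ and $g_j$, then, with $\ell_j$ the tangent of $\Xi_j$ at $q_1$, the law of sines yields
$$
\sinh d(q_j,\ell)=\sinh d(q_1,q_j)\cos\angle(n,g_j)\geq\sinh d(q_1,q_j)\cos\angle(n_j,g_j)=\sinh d(q_j,\ell_j).
$$
Hence $d(q_j,\ell)\geq h$.
\end{proof}

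\section{The isominwidth inequality for h-convex bodies}
\label{sec:main}

\subsection{The comparison function}

Fix $w>0$. For $\theta\in[0,\frac\pi3]$, define $R=R(\theta)$ and $\varrho=\varrho(\theta)$ by
\begin{equation}
\label{eq:param}
e^{2R}=1+\frac{e^w-1}{\cos^2\frac\theta2},\qquad \varrho=w-R.
\end{equation}
By \eqref{eq:R0} and Lemma~\ref{lem:width}, $\varrho(\theta)$ decreases strictly from $\frac w2$ to the number $r>0$ belonging
to $T_w$. By \eqref{eq:R}, we have $R=f_\varrho(\theta)$. Let
$$
F(\theta)=6\,V(\Delta(\varrho,\theta))+(2\pi-6\theta)(\cosh\varrho-1).
$$
This is the area of six copies of $\Delta(\varrho,\theta)$ together with sectors of $B(p,\varrho)$ that fill the remaining
angle. The function $F$ is continuous, $F(0)=V(B(p,\frac w2))$, and $F(\frac\pi3)=V(T_w)$.

\begin{prop}
\label{prop:monotone}
For $\theta\in(0,\frac\pi3]$, we have
$$
F'(\theta)\leq-6e^{-R}\bigl(\cosh(R-\varrho)-1\bigr)<0.
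$$
\end{prop}

\begin{proof}
Let $\gamma$ and $s$ be as in Lemma~\ref{lem:sector}, where now $R+\varrho=w$ is constant. We differentiate
$\sin\frac\gamma2=e^{-w/2}\sin\frac\theta2$ and use the second equation of \eqref{eq:halfangle} to get
$$
\gamma'=e^{-w/2}\,\frac{\cos\frac\theta2}{\cos\frac\gamma2}=e^{-R}.
$$
The sum of the two equations in \eqref{eq:halfangle} can be written as $e^w-1=(e^w-e^{\varrho-R})\cos^2\frac\gamma2$, so
$$
s'=\frac{(e^w-1)\gamma'}{2\cos^2\frac\gamma2}=\frac{e^\varrho-e^{\varrho-2R}}2.
$$
Since $\varrho'<0$ and $\theta\leq\frac\pi3$, formula \eqref{eq:sector} gives
$$
\frac{F'}6=s'+\gamma'-\cosh\varrho+\left(\frac\pi3-\theta\right)\varrho'\sinh\varrho
\leq s'+\gamma'-\cosh\varrho=e^{-R}\bigl(1-\cosh(R-\varrho)\bigr).
$$
The last expression is negative because $R>\varrho$.
\end{proof}

\subsection{Three caps and the proof of the inequality}

The next statement is the three-cap construction of \cite{BFS}, expressed in terms of directions.

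\begin{prop}
\label{prop:caps}
Let $K$ be an h-convex body with $w(K)\geq w$, let $B(p,\varrho)$ be a largest disk in $K$, and assume that
$\varrho<\frac w2$. Put $R=w-\varrho$, and define $\theta\in(0,\pi)$ by $f_\varrho(\theta)=R$.
Then there are three contact directions $v_1,v_2,v_3$ such that each of the three gaps between them contains an arc
$I_i=(\varphi_i-\theta,\varphi_i+\theta)$ with
\begin{equation}
\label{eq:cap}
\{(t,\varphi)\colon\varphi\in I_i,\ 0\leq t\leq f_\varrho(\theta-|\varphi-\varphi_i|)\}\subset K.
\end{equation}
In particular, $\theta\leq\frac\pi3$, $\varrho=\varrho(\theta)$, and $V(K)\geq F(\theta)$.
\end{prop}

\begin{proof}
Let $v$ be a contact direction. By Lemma~\ref{lem:contact}~(b), some $x=(t,\varphi)\in K$ satisfies
$\beta_{v+\pi}(x)\geq e^R>e^\varrho$, and hence $t\geq R$. The set
$$
J=\{v'\colon x\notin\Xi(v',\varrho)\}
$$
is the open arc with midpoint $\varphi$ and half-length $f_\varrho^{-1}(t)\geq\theta$. It contains $v+\pi$, and by
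Lemma~\ref{lem:contact}~(a) it contains no contact direction.

In particular, no two contact directions are opposite. By Lemma~\ref{lem:contact}~(c) and Carath\'eodory's theorem, there are
three contact directions $v_1,v_2,v_3$ that cut the circle into gaps shorter than $\pi$. The directions $v_i+\pi$ then lie in
three different gaps. So do the corresponding arcs $J_i$, and so do the arcs $I_i\subset J_i$ with the same midpoints
$\varphi_i$ and half-length $\theta$. Thus $6\theta\leq2\pi$, and $\varrho=\varrho(\theta)$ by \eqref{eq:R}.

For each sign, the points $(R,\varphi_i)$ and $(\varrho,\varphi_i\pm\theta)$ belong to $K$ and lie on the horocycle
$\partial\Xi(\varphi_i\pm\theta,\varrho)$. Therefore $K$ contains the arc of this horocycle between them, and \eqref{eq:cap}
follows by convexity. So $K$ contains two copies of $\Delta(\varrho,\theta)$ over each $I_i$, and it contains the part of
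$B(p,\varrho)$ over the remaining directions. This gives $V(K)\geq F(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B(p,\varrho)$ be a largest disk in $K$. If $\varrho\geq\frac w2$, then Proposition~\ref{prop:monotone} gives
$V(K)\geq F(0)>F(\frac\pi3)=V(T_w)$. If $\varrho<\frac w2$, then Propositions~\ref{prop:caps} and \ref{prop:monotone} give
$$
V(K)\geq F(\theta)\geq F\left(\frac\pi3\right)=V(T_w).
$$
Equality forces $\theta=\frac\pi3$ and $\varrho=r$. Each gap between $v_1,v_2,v_3$ then has length at least $\frac{2\pi}3$, so
these directions are equally spaced. By Lemma~\ref{lem:contact}~(a), $K$ lies in $\bigcap_j\Xi(v_j,r)$, which is a copy of $T_w$.
Two nested convex bodies of the same area coincide.
\end{proof}

\noindent{\bf Remark.} The inequality $\theta\leq\frac\pi3$ says that the inradius of $K$ is at least that of $T_w$, which is
also a theorem of \cite{BFS}. Evaluating $F(\frac\pi3)$, we obtain
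$$
V(T_w)=\frac{6(e^w-1)}{\sqrt{4e^w-1}}+12\arcsin\frac{e^{-w/2}}2-2\pi.
$$

\section{Stability of linear order}
\label{sec:stab}

We keep the notation of Section~\ref{sec:main}, and introduce the following constants, which depend only on $w$:
$$
A=V(T_w),\qquad
\kappa=6e^{-w}\left(\cosh\bigl(2R(\tfrac\pi4)-w\bigr)-1\right),\qquad
L=\operatorname{arcosh}\left(\cosh r+\frac{(2A+\pi)^2}2\right).
$$
Since $R<w$ and $R-\varrho=2R-w$ increases with $\theta$, Proposition~\ref{prop:monotone} shows that
\begin{equation}
\label{eq:kappa}
F'\leq-\kappa<0\quad\text{on }[\tfrac\pi4,\tfrac\pi3].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We prove the theorem with $c=\frac A\kappa\max\{10+\coth r,\frac{12}\pi L\}$. Let $B(p,\varrho)$ be a largest disk in $K$.
We know from Section~\ref{sec:main} that $\varrho\geq r$.

\medskip
\noindent{\bf Case 1.} $\varepsilon A<\frac\pi{12}\kappa$.

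By \eqref{eq:kappa}, $V(K)<F(\frac\pi4)<F(0)$. Hence $\varrho<\frac w2$, Proposition~\ref{prop:caps} applies, and
$\theta>\frac\pi4$. Using \eqref{eq:kappa} again, we see that
$$
\alpha=\frac\pi3-\theta\quad\text{satisfies}\quad 0\leq\alpha\leq\frac{\varepsilon A}\kappa<\frac\pi{12}.
$$
Differentiating \eqref{eq:param} gives $R'=\frac12(1-e^{-2R})\tan\frac\theta2<1$, so $0\leq\varrho-r\leq\alpha$.

Let $T$ be the copy of $T_w$ with center $p$ and contact directions $v_1$ and $v_1\pm\frac{2\pi}3$. Write $D_0(\varphi)$,
$D(\varphi)$ and $E(\varphi)$ for the angular distance of $\varphi$ from these three directions, from $\{v_1,v_2,v_3\}$, and from the
complement of $I_1\cup I_2\cup I_3$, respectively. The radial function of $T$ about $p$ is $f_r\circ D_0$. By \eqref{eq:cap} and
Lemma~\ref{lem:contact}~(a), the radial function $k$ of $K$ satisfies
$$
f_\varrho\circ E\leq k\leq f_\varrho\circ D.
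$$
The complement of $I_1\cup I_2\cup I_3$ consists of three closed arcs of total length $6\alpha$, each containing one $v_j$, so
$E\leq D\leq E+6\alpha$. The gaps between the $v_j$ have lengths in $[\frac{2\pi}3-2\alpha,\frac{2\pi}3+4\alpha]$, so
$|D-D_0|\leq4\alpha$ and $D\leq\frac\pi3+2\alpha<\frac\pi2$. Thus both $E$ and $D$ are within $10\alpha$ of $D_0$.

For $\varrho\geq r$ and $\psi\in[0,\frac\pi2]$, implicit differentiation of \eqref{eq:f} shows that $f=f_\varrho(\psi)$ satisfies
$$
0\leq\frac{\partial f}{\partial\psi}=\frac{\sinh f\sin\psi}{\sinh f+\cosh f\cos\psi}\leq1,\qquad
0\leq\frac{\partial f}{\partial\varrho}=\frac{\cosh f+\sinh f\cos\psi}{\sinh f+\cosh f\cos\psi}\leq\coth f\leq\coth r.
$$
We conclude that
$$
\delta(K,T)\leq\max|k-f_r\circ D_0|\leq(10+\coth r)\alpha\leq c\,\varepsilon.
$$

\medskip
\noindent{\bf Case 2.} $\varepsilon A\geq\frac\pi{12}\kappa$.

If $x\in K$ and $t=d(p,x)>r$, then $K$ contains a copy of $\Delta(r,f_r^{-1}(t))$, as in the proof of
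Proposition~\ref{prop:caps}. By \eqref{eq:sector} and $V(K)\leq2A$, the number $s$ belonging to this sector is at most $2A+\pi$.
In the half-plane model, $t$ is the distance of $(0,e^r)$ and $(s,1)$, so $\cosh t=\cosh r+\frac12e^{-r}s^2\leq\cosh L$.
Hence $K\subset B(p,L)$, and the same argument applies to any copy $T$ of $T_w$ with center $p$. Both sets contain $p$, so
$\delta(K,T)\leq L\leq c\,\varepsilon$.
\end{proof}

\end{document}
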